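# A short proof of Maccan's theorem on automorphisms of flag varieties with non-reduced stabilizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple adjoint group in characteristic $p>0$ and $P$ a possibly non-reduced parabolic subgroup. Maccan described the group scheme $\operatorname{Aut}^0_{G/P}$. We give a short proof of her theorem in all types and characteristics. It rests on two observations: a smooth homogeneous fibration has no vertical vector fields, and, over the bases that matter here, pulling back a fibration along Frobenius pulls back its automorphism group along Frobenius. The proof also corrects by one the exponent stated for a family of type $G_2$ in characteristic two.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. Subgroups, kernels and preimages are scheme-theoretic. For a projective variety $X$, write $A(X)=\operatorname{Aut}^0_X$. Its Lie algebra is $H^0(X,\mathcal T_X)$.

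**Known results.** Demazure [D] determined $A(G/P)$ for reduced $P$. The non-reduced parabolic subgroups were classified by Wenzel [W] and Haboush–Lauritzen [HL] for $p\ge5$, and by Maccan [M1, M2] for $p=2,3$. Brion, Samuel and Uma [BSU, Prop. 4.3.4] gave an example in which $A(G/P)$ is non-reduced. Maccan [M3] then described $A(G/P)$ in general. More recently, Sotto [So] studied the $G$-modules $H^0(\mathcal T_{G/P})$ and $H^1(\mathcal T_{G/P})$ in order to prove non-liftability results for $p\ge 5$. We know of no proof of the full theorem other than that of [M3].

That proof first finds the reduced automorphism group, using Seitz's results on maximal subgroups. It also uses a study of Lie subalgebras and normalizers for each of Demazure's exceptional pairs, three computations with incidence varieties, an induction on the Picard rank, and cohomology on a Lagrangian Grassmannian.

**What is new.** We prove the whole theorem without these steps and without using any result of [M3]. For $p\neq2$ the proof consists of Lemmas 1–3 and a remark on long roots. Characteristic two needs two further short lemmas. We also correct the exponent in case (iii) of the theorem below.

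The use of Blanchard's lemma, and the action of a Frobenius kernel on one factor of a product, come from [BSU] and [M3]. The use of dominant weights to rule out sections of homogeneous bundles is classical; compare [D].

## 2. Quoted results and the statement

Let $G$ be simple and adjoint, with Lie algebra $\mathfrak g$. Fix a maximal torus and a Borel subgroup $T\subset B$, the roots of $B$ being positive. Parabolic subgroups contain $B$, and $o$ denotes the base point of a homogeneous space. For a simple root $\beta$, let $P^\beta$ be the maximal reduced parabolic subgroup not containing $U_{-\beta}$.

We use the split form of $G$ over $\mathbb F_p$. For anything defined over $\mathbb F_p$, we write $F$ for the Frobenius endomorphism. The $m$-th Frobenius kernel of a group $H$ is ${}_mH$. In type $G_2$, the short and long simple roots are $a$ and $b$.

Besides standard facts on algebraic groups and their representations [J], we use three results. All three are also inputs to [M3].

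**(B) Blanchard's lemma** [Br, §7.2]. Let $f\colon X\to Y$ be a *contraction* of projective varieties, meaning that $f_*\mathcal O_X=\mathcal O_Y$. There is a unique homomorphism $A(X)\to A(Y)$ for which $f$ is equivariant.

**(D) Demazure's theorem** [D, Thm. 1]. If $Q\ne G$ is a reduced parabolic subgroup, then $A(G/Q)=G$, except in the following cases, where we call $Q$ *exceptional*.

| $G$ | $Q$ | $A(G/Q)$ |
|---|---|---|
| $\mathrm{PSp}_{2n}$, $n\ge2$ | $P^{\alpha_1}$ | $\mathrm{PGL}_{2n}$ |
| $\mathrm{SO}_{2n+1}$, $n\ge2$ | $P^{\alpha_n}$ | $\mathrm{PSO}_{2n+2}$ |
| $G_2$ | $P^{a}$ | $\mathrm{SO}_7$ |

**(C) The classification of parabolic subgroups** [W, HL, M1, M2]. Given $P$, let $\beta$ run over the simple roots with $P_{\rm red}\subset P^\beta$. Their number is the Picard rank of $G/P$. Put $Q^\beta=\langle P,P^\beta\rangle$, a group with reduced part $P^\beta$. Then
$$P=\bigcap_\beta Q^\beta,$$
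and each map $G/P\to G/Q^\beta$ is a contraction. The subgroups with reduced part $P^\beta$ are the groups $F^{-r}(R)$, where $r\ge0$ and $R$ is one of the following.

* $R=P^\beta$.
* $R=NP^\beta$, if the Dynkin diagram has an edge of multiplicity $p$. Here $N\subset{}_1G$ is generated by the first Frobenius kernels of the short root subgroups. It is normal in $G$, and $G\to G/N$ maps each long root subgroup isomorphically onto a root subgroup.
* $R=\mathcal Q_1$ or $\mathcal Q_2$, if $G=G_2$, $p=2$ and $\beta=a$. These *exotic* subgroups satisfy $\mathcal Q_i={}_1\mathcal Q_i\cdot P^a$ and have Lie algebras
$$\mathfrak q_1=\operatorname{Lie}P^a\oplus\mathfrak g_{-2a-b},\qquad \mathfrak q_2=\operatorname{Lie}P^a\oplus\mathfrak g_{-a}\oplus\mathfrak g_{-a-b}.$$
Moreover $G/\mathcal Q_1=\mathbb P(V)=\mathbb P^5$, where $V$ is the six-dimensional symplectic representation whose weights are the short roots.

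Now let $X=G/P$ have Picard rank at least two. Replacing $G$ by its image in $A(X)$, we assume that the action is faithful. Then $P$ contains neither ${}_1G$ nor $N$ (when defined). By (C), some $Q^\beta$ is reduced or exotic. So exactly one of the following holds, and we define $Q\supset P$ accordingly.

* $P$ lies in a proper reduced parabolic subgroup. Let $Q$ be the smallest one.
* $G=G_2$, $p=2$ and $P=\mathcal Q_i\cap F^{-r}(P^b)$ with $r\geq1$. Let $Q=\mathcal Q_i$.

Put $Y=G/Q$ and $\hat G=A(Y)$. *The projection $X\to Y$ is smooth.* Indeed, its fibre $Q/P$ is a homogeneous space of a smooth group, namely $Q$ in the first case and $Q/{}_1Q$ in the second.

> **Theorem.** The homomorphism $A(X)\to\hat G$ is a closed immersion, with the following image.
>
> **(i)** If $Q$ is reduced and not exceptional, or if $Q=\mathcal Q_2$, then $A(X)=\hat G=G$.
>
> **(ii)** If $Q=P^\alpha$ is exceptional, then $A(X)={}_m\hat G\cdot G$, where $m\ge0$ is the largest integer such that ${}_mG\subset Q^\beta$ for all $\beta\ne\alpha$.
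>
> **(iii)** If $P=\mathcal Q_1\cap F^{-r}(P^b)$ with $r\ge1$, then $\hat G=\mathrm{PGL}_6$ and $A(X)={}_m\hat G\cdot G$ with $m=r-1$.
>
> In particular $A(X)=G$, except in cases (ii) and (iii) with $m\ge1$. In those cases
> $$G=A(X)_{\rm red}\subsetneq A(X)={}_m\hat G\cdot G\subsetneq\hat G.$$

This covers the three theorems in the introduction of [M3], including the rank-one statement $A(G/\mathcal Q_2)=G$. In case (ii), [M3] writes $P=P^\alpha\cap(\ker\xi)P'$, where $\ker\xi$ is the smallest of the isogeny kernels $K_\beta$ in the expressions $Q^\beta=K_\beta P^\beta$, $\beta\neq\alpha$. Its integer $m$ is therefore ours. In case (iii), the arXiv version of [M3, §5.2] states the exponent $r$. Section 7 explains the difference.

## 3. Smooth fibrations have no vertical vector fields

**Lemma 1.** *Let $\mathcal E$ be a $G$-equivariant vector bundle on $G/P$. If $H^0(\mathcal E)\ne0$, then the fibre $\mathcal E_o$ has a $T$-weight whose negative is dominant.*

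*Proof.* Take a simple submodule $M\subset H^0(\mathcal E)$. The evaluation map $M\to\mathcal E_o$ is $B$-equivariant, and it is nonzero because $G$ is transitive. A lowest weight vector generates $M$ as a $B$-module, so its image is nonzero. ∎

**Lemma 2.** *Let $P\subset Q\ne G$ be parabolic subgroups such that $f\colon X=G/P\to Y=G/Q$ is smooth. Then $f$ induces a closed immersion $A(X)\hookrightarrow A(Y)$.*

*Proof.* The map $f$ is smooth and proper with connected fibres, so it is a contraction and (B) applies. Let $K$ be the kernel of $A(X)\to A(Y)$. Then $\operatorname{Lie}K\subset H^0(X,\mathcal T_f)$, where $\mathcal T_f$ is the relative tangent bundle. Its fibre at $o$ is $T_o(Q/P)$.

The variety $Q/P$ is an orbit of $Q_{\rm red}$. It is even an orbit of the Levi subgroup $L\supset T$, since the unipotent radical of $Q_{\rm red}$ lies in $B$. Choose a simple root $\alpha$ that is not a root of $L$. The fundamental coweight $\varpi_\alpha^\vee$ is central in $L$ and fixes $o$, so it acts trivially on $Q/P$. Hence $\alpha$ has coefficient zero in every weight of $T_o(Q/P)$.

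In an irreducible root system, every simple root has positive coefficient in every nonzero dominant weight. The weight zero does not occur in $T_oX$, because the fixed scheme $X^T$ is smooth and finite. Lemma 1 now gives $H^0(X,\mathcal T_f)=0$.

Thus $K$ is finite étale, and the connected group $G$ centralizes it. An element of $K$ therefore fixes the unique $B$-fixed point $o$, and then every point of $G\cdot o=X$. So $K=1$. ∎

**Corollary.** *If $P$ lies in a reduced, non-exceptional parabolic subgroup $Q\neq G$, then $A(G/P)=G$.*

*Proof.* By Lemma 2 and (D) we have $G\to A(G/P)\hookrightarrow A(G/Q)=G$, and the composite is the identity. ∎

From now on, Lemma 2 lets us regard the automorphism group of the total space as a subgroup of that of the base.

## 4. Frobenius pullback

Let $Q$ be exceptional or equal to $\mathcal Q_1$. Put $Y=G/Q$ and $\hat G=A(Y)$. These objects are defined over $\mathbb F_p$, and $\hat G$ is smooth. The stabilizer $\hat Q\subset\hat G$ of $o$ is also smooth, because $\mathcal T_Y$ is globally generated. Hence $F^{-m}(\hat Q)={}_m\hat G\cdot\hat Q$, so $F^m\colon Y\to Y$ is the quotient of $Y$ by ${}_m\hat G$:
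$$\mathcal O_Y=(F^m_*\mathcal O_Y)^{{}_m\hat G}.\tag{1}$$

**Lemma 3.** *Let $R$ be a parabolic subgroup such that $X'=G/(Q\cap R)\to Y$ is smooth. Put $X=G/(Q\cap F^{-m}(R))$. Then $X\to Y$ is smooth, and inside $\hat G$ we have*
$$A(X)=F^{-m}\big(A(X')\big).$$
*In particular, if $A(X')=G$ then $A(X)={}_m\hat G\cdot G$.*

*Proof.* Consider the fibre product $Y\times_{F^m,\,Y}X'$. It is smooth over the first factor $Y$ and maps bijectively onto $X'$. The formula
$$g\cdot(y,x)=(gy,\;F^m(g)\,x)\tag{2}$$
therefore defines a transitive action of $G$ on it. The stabilizer of $(o,o)$ is $Q\cap F^{-m}(Q\cap R)=Q\cap F^{-m}(R)$. So the fibre product is $X$.

Formula (2) also defines an action on $X$ of the connected group $F^{-m}(A(X'))\subset\hat G$, lifting its action on $Y$. This proves $F^{-m}(A(X'))\subset A(X)$.

In particular ${}_m\hat G$ is a normal subgroup of $A(X)$, and it acts on the first factor only. Invariants commute with flat base change, so (1) gives $X/{}_m\hat G=X'$. Hence the connected group $A(X)/{}_m\hat G=F^m(A(X))$ acts on $X'$, lifting its action on $Y$. This proves $F^m(A(X))\subset A(X')$.

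Finally, $F^{-m}(G)={}_m\hat G\cdot G$ because $F^m\colon G\to G$ is faithfully flat. ∎

Readers who assume $p\ne2$ can go directly to Section 6.

## 5. Two lemmas in characteristic two

Throughout this section $p=2$. We use two standard facts. The adjoint module of $G_2$ is simple, of dimension $14$. A connected group scheme that contains $G$ and has Lie algebra $\mathfrak g$ equals $G$.

### 5.1. The contact structure of projective space

Let $V$ have basis $e_{\pm1},\dots,e_{\pm n}$ with $n\ge2$. Put $q=\sum_{i=1}^n x_ix_{-i}$, and let $\omega$ be its polar form, which is symplectic. Let $Y=\mathbb P(V)$ be the space of lines, with base point $o=[e_1]$. The group $S=\mathrm{PSp}(V)$ is the stabilizer in $\mathrm{PGL}(V)$ of the line
$$k\omega\subset\Lambda^2V^*=H^0(Y,\Omega_Y^1(2)).$$

The *contact distribution* $\mathcal C\subset\mathcal T_Y$ is the kernel of the surjection $\omega\colon\mathcal T_Y\to\mathcal O(2)$. The sections of $\Omega^1_Y(2)$ that vanish on $\mathcal C$ are the multiples of $\omega$, and this remains true over any $k$-algebra. Hence *the stabilizer of $\mathcal C$ in $\mathrm{PGL}(V)$ is $S$.* Note also that $\mathcal C_o=T_o\Sigma$, where $\Sigma$ is the smooth quadric $\{q=0\}$.

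The short root subgroups of $S$ are
$$v\longmapsto v+t\big(\omega(v,e_i)e_j+\omega(v,e_j)e_i\big),\qquad j\ne\pm i.$$
They preserve $q$. For $i=-1$ they send $e_1$ to $e_1+te_j$. So the subgroup $N\subset S$ defined in (C) has two properties:
$$N\text{ preserves }\Sigma,\qquad \text{the values of }\operatorname{Lie}N\text{ at }o\text{ span }\mathcal C_o.\tag{3}$$

For $G=G_2\subset S=\mathrm{PSp}_6$, choose a symplectic basis of weight vectors such that $e_1,e_2,e_3$ have weights $2a+b,\ a+b,\ a$. The sums and differences of two of these weights are
$$3a+2b,\quad 3a+b,\quad 2a+b,\quad a,\quad a+b,\quad b.$$
So the short roots of $S$ restrict bijectively to the roots of $G$. The long roots of $S$ restrict to doubles of roots. Thus the root spaces of $\mathfrak g$ are exactly the short root spaces of $\operatorname{Lie}S$. They generate $\mathfrak g$, so
$$N={}_1G.\tag{4}$$
This coincidence is classical; compare [St].

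**Lemma 4.** *We have $A(G/P)=G$ in each of the following cases.*

*(a) $G=S$, $P\subset P^{\alpha_1}$, and $\langle P,P^\beta\rangle=NP^\beta$ for some $\beta\neq\alpha_1$.*

*(b) $G=G_2$ and $P=\mathcal Q_1\cap F^{-1}(P^b)$.*

*Proof.* In case (b) put $\beta=b$. Then $P\not\subset P^b$, because $\operatorname{Lie}P=\mathfrak q_1$. By (C) and (4), we get $\langle P,P^b\rangle=F^{-1}(P^b)=NP^b$.

So in both cases $X=G/P$ has a smooth projection $f\colon X\to Y=\mathbb P(V)$ and a contraction $h\colon X\to Z=G/NP^\beta$. By Lemma 2, $A=A(X)$ is a subgroup of $\mathrm{PGL}(V)$. Let $K$ be the kernel of $A\to A(Z)$. It contains $N$. We regard $\mathfrak k=\operatorname{Lie}K$ as a space of vector fields on $Y$, and claim that it generates $\mathcal C$.

The reduced group $P^\beta$ stabilizes a subspace $\langle e_1,\dots,e_i\rangle$, with $i=2$ in case (b). The form $q$ vanishes on this subspace, so the $P^\beta$-orbit of $o\in Y$ lies in $\Sigma$. By (3), $f$ maps the whole scheme-theoretic fibre $h^{-1}(o)=NP^\beta/P$ into $\Sigma$. The group $K$ preserves this fibre, so the values of $\mathfrak k$ at $o\in Y$ lie in $T_o\Sigma=\mathcal C_o$. By (3) they span $\mathcal C_o$. The claim follows, because $G$ is transitive on $Y$ and preserves both $\mathfrak k$ and $\mathcal C$.

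Since $K$ is normal in $A$, the group scheme $A$ preserves $\mathfrak k$, and hence $\mathcal C$. Thus $A\subset S$. This proves (a).

In case (b), a vector field $u\in\operatorname{End}(V)/k$ is a section of $\mathcal C$ exactly when the bilinear form $\omega(\cdot,u\,\cdot)$ is alternating. Hence $h^0(\mathcal C)=15-1=14$. As $\mathfrak g\subset\mathfrak k\subset H^0(\mathcal C)$, we get $\mathfrak k=\mathfrak g$. So $\operatorname{Lie}A/\mathfrak g$ is a $G$-submodule of $\operatorname{Lie}A(Z)$, of dimension at most $\dim S-14=7$.

But $Z$ is $G/P^b$ with $G$ acting through $F$. By (D), $\operatorname{Lie}A(Z)$ is the Frobenius twist of $\mathfrak g$, which is simple of dimension $14$. Therefore $\operatorname{Lie}A=\mathfrak g$, and $A=G$. ∎

### 5.2. The exotic variety of Picard rank one

**Lemma 5.** *For $G=G_2$ and $Y=G/\mathcal Q_2$, we have $A(Y)=G$.*

*Proof.* The action of $G$ is faithful, so it suffices to show that $H^0(\mathcal T_Y)=\mathfrak g$. Let $\mathcal E\subset\mathcal T_Y$ be the subbundle generated by $\mathfrak g$. Its fibre $\mathcal E_o=\mathfrak g/\mathfrak q_2$ has weights
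$$-(2a+b),\qquad -(3a+b),\qquad -\theta,\quad\text{where }\theta=3a+2b.$$

*Step 1: every vector field is a section of $\mathcal E$.* Let $U$ be the unipotent radical of the parabolic subgroup opposite to $P^a$. Then $k[U]$ is a polynomial ring in the root coordinates $x_\gamma$, for the five positive roots $\gamma\ne b$. Grade it by the coefficient of $a$.

The open $U$-orbit of $o$ has coordinate ring $k[U]^H$, where $H=U\cap\mathcal Q_2$. The group $H$ has height one and Lie algebra $\mathfrak g_{-a}\oplus\mathfrak g_{-a-b}$. So $k[U]^H$ contains all squares. It contains no nonzero element of degree one, since such an element is a combination of $x_a$ and $x_{a+b}$, and its differential does not vanish on $\operatorname{Lie}H$. Therefore the degree-two elements $x_a^2$ and $x_{a+b}^2$ are nonzero in the cotangent space of $Y$ at $o$.

As $\dim Y=5$, the weights of $T_oY/\mathcal E_o$ are exactly $-2a$ and $-2(a+b)$. Neither $a$ nor $a+b$ is dominant. Lemma 1 gives $H^0(\mathcal T_Y/\mathcal E)=0$, as required.

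*Step 2: $H^0(\mathcal E)=\mathfrak g$.* Evaluate at $o$ and project to the lowest weight. This gives a $B$-map $H^0(\mathcal E)\to k_{-\theta}$, and hence, by Frobenius reciprocity, a $G$-map
$$\rho\colon H^0(\mathcal E)\longrightarrow\operatorname{ind}_B^Gk_{-\theta}.$$
The target has dimension $14$ by Weyl's formula [J, II.5]. The map $\rho$ is nonzero on the simple module $\mathfrak g$, so it is an isomorphism there. Thus $H^0(\mathcal E)=\mathfrak g\oplus M$ with $M=\ker\rho$.

The values of $M$ at $o$ form a $\mathcal Q_2$-submodule of $\mathfrak g/\mathfrak q_2$ in which the weight $-\theta$ does not occur. However, $\mathfrak g_{-a-b}$ and $\mathfrak g_{-b}$ lie in $\mathfrak q_2$, and
$$[\mathfrak g_{-a-b},\mathfrak g_{-2a-b}]=\mathfrak g_{-\theta}=[\mathfrak g_{-b},\mathfrak g_{-3a-b}],$$
because the Chevalley structure constants are $\pm3$ and $\pm1$. So the other two weights do not occur either. Hence $M$ vanishes at $o$, and $M=0$ by homogeneity. ∎

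## 6. Proof of the theorem

The projection $X\to Y$ is smooth, so $G\subset A(X)\subset\hat G$ by Lemma 2.

**Case (i).** Here $\hat G=G$, by (D) or by Lemma 5.

**Case (ii).** For $\beta\ne\alpha$, write $Q^\beta=F^{-m}(R^\beta)$, and put $R=\bigcap_{\beta\ne\alpha}R^\beta$. By (C), $P=P^\alpha\cap F^{-m}(R)$. By Lemma 3, it suffices to prove that $A(G/P')=G$ for $P'=P^\alpha\cap R$.

Since $m$ is maximal, some $R^\beta$ does not contain ${}_1G$. This group is not exotic, because in type $G_2$ we have $\beta=b$. So it equals $P^\beta$ or $NP^\beta$.

If $P'\subset P^\beta$, we conclude by applying the Corollary to $P'\subset P^\alpha\cap P^\beta$.

Suppose that $P'\not\subset P^\beta$. Then $N$ is defined, and $\langle P',P^\beta\rangle=R^\beta=NP^\beta$ by (C). We show that $G$ cannot have type $B_n$ or $G_2$.

The isogeny $G\to G/N$ is an isomorphism on long root subgroups, and it maps $NP^\beta$ and $P^\beta$ onto the same reduced parabolic subgroup. Hence $\operatorname{Lie}(NP^\beta)$ and $\operatorname{Lie}P^\beta$ contain the same long root spaces. In types $B_n$ and $G_2$, every root of the Levi subgroup of $P^\alpha$ is long. So the connected group $P^\alpha\cap NP^\beta$ has the same Lie algebra as its smooth subgroup $P^\alpha\cap P^\beta$, and the two groups are equal. This would give $P'\subset P^\beta$.

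Therefore $G=\mathrm{PSp}_{2n}$ and $p=2$, and Lemma 4(a) gives $A(G/P')=G$.

**Case (iii).** Apply Lemma 3 with $Q=\mathcal Q_1$, $R=F^{-1}(P^b)$ and $m=r-1$. By Lemma 4(b) we have $A(X')=G$, so $A(X)={}_{r-1}\mathrm{PGL}_6\cdot G$.

For the last assertion, note that $\dim\hat G>\dim G$ in cases (ii) and (iii). If $m\ge1$, the group ${}_m\hat G\cdot G$ has reduced part $G$ and Lie algebra $\operatorname{Lie}\hat G$. It therefore lies strictly between $G$ and $\hat G$. ∎

## 7. The exponent in case (iii)

This section is explanatory and is not used in the proof. In [M3, §5.2], the variety of case (iii) is described by an incidence relation $F^r(\tilde\ell)\subset E$. Here $\tilde\ell$ is the point of the quadric $G/P^a=\{z^2=q(x)\}\subset\mathbb P^6$ lying over $\ell=[x]\in\mathbb P^5$.

The map $\ell\mapsto\tilde\ell$ involves a square root and is not a morphism. It becomes one after composing with Frobenius:
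$$\phi(\ell)=F(\tilde\ell)=[x_1^2:x_2^2:x_3^2:x_{-3}^2:x_{-2}^2:x_{-1}^2:q(x)].$$
The incidence relation is thus $\phi(F^{r-1}\ell)\subset E$, which is invariant under ${}_{r-1}\mathrm{PGL}_6$. The map $\phi$ is not invariant under ${}_1\mathrm{PGL}_6$, because its last coordinate $q$ is not a square. This accounts for the shift from $r$ to $r-1$. In particular, for $r=1$ the automorphism group scheme $A(X)$ is the reduced group $G_2$, as Lemma 4(b) shows.

## References

[Br] M. Brion, *Some structure theorems for algebraic groups*, Proc. Sympos. Pure Math. 94 (2017), 53–126.

[BSU] M. Brion, P. Samuel, V. Uma, *Lectures on the structure of algebraic groups and geometric applications*, Hindustan Book Agency, 2013.

[D] M. Demazure, *Automorphismes et déformations des variétés de Borel*, Invent. Math. 39 (1977), 179–186.

[HL] W. Haboush, N. Lauritzen, *Varieties of unseparated flags*, Contemp. Math. 153 (1993), 35–57.

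[J] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[M1] M. Maccan, *Projective homogeneous varieties of Picard rank one in small characteristic*, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2303.12391.

[M2] M. Maccan, *Parabolic subgroups in characteristics two and three*, arXiv:2312.00415.

[M3] M. Maccan, *Automorphism group of flag varieties with non-reduced stabilizer*, arXiv:2507.04549.

[So] N. Sotto, *Equivariant deformation theory and deformations of homogeneous varieties*, arXiv:2610.25590.

[St] R. Steinberg, *Automorphisms of classical Lie algebras*, Pacific J. Math. 11 (1961), 1119–1129.

[W] C. Wenzel, *Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field*, Trans. Amer. Math. Soc. 337 (1993), 211–218.
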